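\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{point}[theorem]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Arrows}{\mathit{Arrows}}
\newcommand{\Spaces}{\mathit{Spaces}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\DeclareMathOperator{\colim}{colim}
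\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Path}{Path}

\begin{document}

\title{Homotopy pull-back squares up to an arbitrary localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chach\'olski, Pitsch, and Scherer proved that the squares which are homotopy
pull-backs up to a fiberwise localization form the smallest distinguished class
containing the local equivalences. We determine exactly which Bousfield
localizations of the category of maps satisfy this theorem. For every such
localization, whether it satisfies the theorem or not, we show that the smallest
class consists of the squares that become homotopy pull-backs after a fiberwise
reflection. This reflection need not be a localization functor. We also classify
all distinguished classes by elementary closure properties, and answer the two
questions left open by these authors.
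\end{abstract}

\maketitle

\section{Introduction}

When a map of spaces is assembled from simpler maps, its homotopy fibers can
seldom be computed, but they tend to retain whatever the gluing squares preserve.
If these squares induce weak equivalences on homotopy fibers, then the fibers of
the result are those of the pieces. This is Puppe's theorem \cite{Puppe}. Its
version for homology isomorphisms underlies the group completion theorem
\cite{MS}. Chach\'olski, Pitsch, and Scherer \cite{CPS} expressed the common
mechanism as a closure property in the category $\Arrows$ of maps of spaces and
commutative squares.

\begin{definition}[\cite{CPS}]\label{def dist}
A class $\C$ of morphisms of $\Arrows$ is \emph{distinguished} when it has the
following four properties.
\begin{enumerate}
\item It contains the weak equivalences.
\item Composing on either side with a weak equivalence does not affect membership
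in $\C$.
\item Whenever $\psi$ and $\psi\chi$ lie in $\C$, so does $\chi$.
\item For a diagram $F:I\ra\Arrows$ with all its morphisms in $\C$, the canonical
morphisms $F(i)\ra\hocolim_I F$ lie in $\C$.
\end{enumerate}
\end{definition}

Every morphism $\phi$ of $\Arrows$ determines a Bousfield localization $L_\phi$.
Let $\W_\phi$ be the class of $L_\phi$-equivalences and $\C_\phi$ the smallest
distinguished class containing $\W_\phi$. A square $f\ra g$ is an
\emph{$L_\phi$-homotopy pull-back} if the comparison morphism from $f$ to the
homotopy base change of $g$ is an $L_\phi$-equivalence
\cite[Definition 8.1]{CPS}. These squares form a class $\PP_\phi$. The main
theorem of \cite{CPS}, Theorem 8.3, says that $\PP_\phi=\C_\phi$ when
$\phi=(u,\id_*)$ is the square from $A\ra *$ to $B\ra *$ given by a map
$u:A\ra B$. In that case we write $\PP_u$ for $\PP_\phi$. Its members are the
squares that induce $L_u$-equivalences on homotopy fibers.

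Our purpose is to remove the hypothesis on $\phi$. To any $\phi$ we attach a map
of spaces $u_\phi$ (Definition~\ref{def u}). Apart from two degenerate cases, it
is the disjoint union of the maps that $\phi$ induces on homotopy fibers and on
the loop spaces of the ranges. It decides exactly when the theorem is true.

\medskip
\noindent\ref{thm main} \textsc{Theorem}.
{\it For every $\phi$ we have $\PP_\phi\subset\C_\phi\subset\PP_{u_\phi}$. The
$L_\phi$-homotopy pull-backs form the smallest distinguished class containing the
$L_\phi$-equivalences if and only if the homotopy fibers of all $\phi$-local maps
are $u_\phi$-local.}
\medskip

The criterion holds for $(u,\id_*)$, and also for some localizations that change
the range of a map. When it fails, $\C_\phi$ need not be of the form $\PP_u$ for
any $u$. A description of the same shape survives nevertheless.

\medskip
\noindent\ref{thm reflection} \textsc{Theorem}.
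{\it For every $\phi$ there is a construction $X\ra\Lambda X$ on spaces, which can
be applied fiberwise, such that a square $f\ra g$ lies in $\C_\phi$ if and only if
it extends to a homotopy pull-back $\Lambda f\ra\Lambda g$.}
\medskip

For example, let $\phi$ be the square from $*\ra S^3$ to $\id_{S^3}$. Then
$\Lambda X$ is obtained from the second Postnikov section of $X$ by repeatedly
killing the $\pi_1$-invariant elements of $\pi_2$ (Theorem~\ref{thm exampleC}).
This construction is not functorial for all maps.

Both theorems rest on a classification. A distinguished class $\C$ is determined
by its class $\T(\C)$ of \emph{transition functions}, the maps $v$ with
$(v,\id_*)\in\C$. Conversely a class of maps $\D$ determines the class $\C(\D)$ of
squares whose maps on homotopy fibers lie in $\D$. Question 9.2 of \cite{CPS} asks
for necessary and sufficient conditions for $\C(\D)$ to be distinguished.

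\medskip
\noindent\ref{thm classification} \textsc{Theorem}.
{\it The class $\C(\D)$ is distinguished if and only if $\D$ is a subcategory
which contains the weak equivalences, in which $g,gf\in\D$ implies $f\in\D$, and
which has homotopy push-outs and homotopy colimits of well-ordered chains,
computed as in spaces.}
\medskip

Question 9.1 of \cite{CPS} asks whether $\T(\C)$ must have the following
properties:
\begin{enumerate}
\item[(A)] it contains the weak equivalences;
\item[(B)] it satisfies two out of three;
\item[(C)] it is closed under homotopy colimits in $\Arrows$.
\end{enumerate}
The answer is no. Property (A) always holds and (C) implies (B). But (C) fails in
the example above, and (B) fails for a class built from the retraction of
symmetric groups $\Sigma_4\ra\Sigma_3$ (Theorem~\ref{thm exampleB}).

Puppe's theorem up to localization has been extended in other directions.
Moerdijk and Nuiten \cite{MN} prove it for every left Bousfield localization of
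simplicial presheaves. There the localization acts on the fibers, so for spaces
this is the case $\phi=(u,\id_*)$. Vok\v{r}\'{\i}nek \cite{Vok} and Raptis
\cite[Appendix A]{Raptis} prove theorems of this kind for axiomatically given
classes of maps. Their axioms involve closure under homotopy colimits, in the
spirit of Proposition~\ref{prop contractible}(b), and include the cancellation law
that fails in Theorem~\ref{thm exampleB}. The role of loop spaces in $u_\phi$ goes
back to the formula $\Omega L_{\Sigma u}\simeq L_u\Omega$ \cite{DF}. The first step
in the proof of Proposition~\ref{prop envelope} is a form of the known fact that
maps with $u$-local fibers descend along $L_{\Sigma u}$-localization
\cite[Section 2.2]{CORS}.

\section{Maps and their fibers}

\begin{point}
Spaces are simplicial sets. Except in the proof of Lemma~\ref{lem small}, we work
in the $\infty$-categories associated with $\Spaces$ and $\Arrows$. Thus limits,
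colimits, and fibers are the homotopy invariant ones, and all classes of maps or
morphisms are closed under equivalence. Nothing is lost, since distinguished
classes are homotopy invariant and diagrams can be rectified
\cite[Proposition 4.2.4.4]{HTT}. The domain and range of a map $f$ are denoted by
$Df$ and $Rf$, and a morphism $\psi$ is written as the pair $(D\psi,R\psi)$. Both
$D$ and $R$ preserve colimits. References to \cite{CPS} use the numbering of the
arXiv version.
\end{point}

\begin{point}\label{pt recall}
We write $f_y$ for the fiber of $f$ at $y\in Rf$. A morphism $\psi:f\ra g$ has
\emph{fiber maps} $\psi_y:f_y\ra g_{\psi y}$, where $\psi y$ stands for
$R\psi(y)$. By \cite[6.1, 6.2, 6.4]{CPS}, a distinguished class $\C$ is closed
under composition, contains all pull-backs, and equals $\C(\T(\C))$.
\end{point}

\begin{point}\label{pt saturated}
Call a class of morphisms in $\Spaces$ or in $\Arrows$ \emph{saturated} if it
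contains the equivalences, satisfies two out of three, and is closed under colimits
of morphisms. For maps of spaces these are the properties (A), (B), and (C).
Such a class is closed under cobase change and retracts, which are particular
colimits. Its preimage under a colimit preserving functor is saturated. The class
$\W_\phi$ is the smallest saturated class containing $\phi$, and likewise for the
$L_u$-equivalences of spaces \cite[Proposition 5.5.4.15]{HTT}.
\end{point}

Let $\E_\phi$ be the class of maps $v$ for which $(v,\id_*)\in\W_\phi$.

\begin{lemma}\label{lem E}
A map $v$ lies in $\E_\phi$ if and only if all fibers of all $\phi$-local maps are
$v$-local. In particular $\E_\phi$ is saturated. If $R\psi$ is an equivalence and
the fiber maps of $\psi$ lie in $\E_\phi$, then $\psi\in\W_\phi$.
\end{lemma}

\begin{proof}
The space $\map(K\ra *,h)$ maps to $Rh$ with fibers $\map(K,h_z)$, which gives the
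first two claims. In the last one, $\psi$ is the colimit of the morphisms
$(\psi_y,\id_*)$ over its range.
\end{proof}

\begin{point}\label{pt new}
From $\psi:f\ra g$ in $\W_\phi$ we derive two further members of $\W_\phi$. One is
the codiagonal $\nabla\psi:g\sqcup_f g\ra g$. If $R\psi$ misses a component of
$Rg$, then this component occurs twice in the range of $g\sqcup_f g$. For the
other, choose $y'\in Rf$ and extend $f$ to $Df\sqcup *$ by sending the new point
to $y'$. Let $\psi^{y'}$ be the cobase change of $\psi$ to this extension. Its
fiber map at $y$ is
\[
f_y\sqcup\Path(y',y)\longrightarrow g_{\psi y}\sqcup\Path(\psi y',\psi y),
\]
where $\Path$ denotes the space of paths between two points.
\end{point}

\section{Transition classes}

\begin{definition}\label{def transition}
A class of maps $\D$ is a \emph{transition class} if:
\begin{enumerate}
\item[(T1)] It contains the equivalences, and for composable maps with $g\in\D$ we
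have $f\in\D$ if and only if $gf\in\D$.
\item[(T2)] Let $F$ be a diagram $B\la A\ra C$, or a chain indexed by a limit
ordinal, with all its maps in $\D$. Then a map $\colim F\ra Y$ lies in $\D$ if and
only if its restriction to every $F(i)$ does.
\end{enumerate}
\end{definition}

Under (T1) we also regard $\D$ as a subcategory of $\Spaces$ containing all
objects. The symbol $\colim$ always refers to $\Spaces$. The next proposition
adapts to such subcategories the familiar principle that push-outs and filtered
colimits generate all weakly contractible colimits.

\begin{proposition}\label{prop contractible}
For a class $\D$ satisfying {\rm(T1)} the following are equivalent.
\begin{enumerate}
\item[(a)] $\D$ is a transition class.
\item[(b)] For every small weakly contractible $\infty$-category $I$ and every
$F:I\ra\D$, the maps $F(i)\ra\colim F$ lie in $\D$.
\item[(c)] For every such $F$, a map $\colim F\ra Y$ lies in $\D$ if and only if
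its restriction to every $F(i)$ does.
\end{enumerate}
It suffices to check {\rm(b)} for ordinary categories $I$.
\end{proposition}

\begin{proof}
Clearly (c) implies (a). Assume (b). The ``only if'' part of (c) follows by
composition. Conversely, let $a:\colim F\ra Y$ have its restrictions in $\D$. Add
two cone points to $I$ and extend $F$ by the values $\colim F$ and $Y$. The new
diagram lies in $\D$, and its indexing category is weakly contractible. Its
colimit is the push-out of $\colim F=\colim F\ra Y$, that is, $Y$. The canonical
map from the first cone point is $a$, so $a\in\D$. To obtain (T2) in this way one
only uses ordinary categories.

Assume (a) and let $F$ be as in (b). Write $h_i$ for the representable presheaves
on $I$, and $X\mapsto|X|$ for the colimit preserving extension of $F$ to
presheaves. It takes the terminal presheaf to $\colim F$. Call $X$
\emph{admissible} if every map $h_i\ra X$ is taken into $\D$. Call $X$ \emph{good}
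if it is admissible, its colimit over $I^{op}$ is contractible, and every map from
$X$ to an admissible presheaf is taken into $\D$. It is enough to show that the
terminal presheaf is good.

Representables are good, and maps between good presheaves are taken into $\D$. Let
$X$ be the colimit of a push-out diagram or a chain of good presheaves $X_k$. By
(T2) the maps $|X_k|\ra|X|$ lie in $\D$. Every map $h_i\ra X$ factors through some
$X_k$, so $X$ is admissible. Its colimit is contractible, and by (T2) again it is
good.

For a morphism $s:h_i\ra h_j$ put $s_0=s$ and let $s_{n+1}$ be the codiagonal of
$s_n$. The sources and targets of the $s_n$ are good and compact. Start with a
representable and run the small object argument for all the $s_n$, attaching one
cell at a time. The result is a good presheaf $X$ with the extension property for
every $s_n$. This says that $\map(s,X)$ and all its iterated diagonals are
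surjective on components, so $\map(s,X)$ is an equivalence. Hence $X$ inverts all
morphisms of $I$. Since $I$ is weakly contractible, $X$ is constant with value its
colimit, which is contractible.
\end{proof}

\begin{corollary}\label{cor cocomplete}
For a transition class $\D$, the $\infty$-category $X/\D$ has all small colimits,
and they are computed as in $X/\Spaces$.
\end{corollary}

\begin{proof}
A colimit under $X$ is a colimit indexed by a category with an initial object.
Apply Proposition~\ref{prop contractible}(c).
\end{proof}

\begin{theorem}\label{thm classification}
The class $\C(\D)$ is distinguished if and only if $\D$ is a transition class. The
assignments $\D\mapsto\C(\D)$ and $\C\mapsto\T(\C)$ are inverse bijections between
transition classes and distinguished classes.
\end{theorem}

\begin{proof}
Let $\C$ be distinguished. Then $\T(\C)$ satisfies (T1) by (1), (3), and
\ref{pt recall}. Condition (4) for the diagram $i\mapsto(F(i)\ra *)$ gives
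Proposition~\ref{prop contractible}(b). So $\T(\C)$ is a transition class.

Let $\D$ be a transition class. Conditions (1), (2), and (3) for $\C(\D)$ are
checked fiber by fiber. For (4), consider a diagram of maps $f_i:E_i\ra B_i$ with
all its morphisms in $\C(\D)$, and let $f:E\ra B$ be its colimit. Fix $b\in B$.
Let $J$ be the $\infty$-category of pairs $(i,x)$ with $x\in B_i\times_B\{b\}$,
that is, the total category of the corresponding left fibration over $I$.
Colimits of spaces commute with base change. Hence the classifying space of $J$ is
\[
\colim_i\,(B_i\times_B\{b\})\simeq *,
\]
and the functor $G(i,x)=(f_i)_x$ on $J$ has colimit
\[
\colim_i\,(E_i\times_B\{b\})\simeq f_b .
\]
The morphisms of $J$ are taken by $G$ to fiber maps of morphisms of the diagram,
so to maps in $\D$. By Proposition~\ref{prop contractible} the maps
$(f_i)_x\ra f_b$ lie in $\D$. As $b$ varies, these are all the fiber maps of the
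morphisms $f_i\ra f$.

Finally $\T(\C(\D))=\D$ by definition, and $\C(\T(\C))=\C$ by \ref{pt recall}.
\end{proof}

\begin{corollary}\label{cor saturated}
A class of maps is saturated if and only if it is a transition class with property
{\rm(C)}.
\end{corollary}

\begin{proof}
Let $\D$ be saturated. A diagram $F$ as in (T2) has an initial term $F(0)$, and
$F(0)\ra\colim F$ is the colimit of the maps $F(0)\ra F(i)$. So it lies in $\D$,
and (T2) follows by two out of three. Conversely, let $\D$ be a transition class
with (C), and suppose $f,gf\in\D$. Then $g\in\D$, because $g$ is the push-out in
$\Arrows$ of $\id_{Rf}\la f\ra gf$.
\end{proof}

The following lemma will dispose of the degenerate cases.

\begin{lemma}\label{lem collapse}
If a transition class $\D$ contains a map $*\ra K$ with $K$ disconnected, then it
contains all maps between non-empty spaces.
\end{lemma}

\begin{proof}
Call a point of a space \emph{marked} if its inclusion lies in $\D$. Maps in $\D$
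preserve marked points. Write $K=K_0\sqcup K_1$, with a marked base point in $K_0$
and with $K_1$ non-empty. For any space $Q$,
\[
K\wedge Q_+=(K_0\wedge Q_+)\sqcup(K_1\times Q)
\]
is the colimit of a constant diagram in $*/\D$. So its base point is marked, and
maps $Q\ra Q'$ induce maps in $\D$.

Take $Q=K_1$. Compose the map $K\ra K\wedge Q_+$ given by a point of $Q$, the
interchange of the two factors of $K_1\times Q$, and the projection to $K$. We get
a self-map of $K$ in $\D$ which is the identity on $K_0$ and constant on $K_1$.
Passing to its telescope shows that the collapse $K\ra K_0\sqcup *$ lies in $\D$.

We may thus assume $K_1=*$. Put $Q_0=*$ and $Q_{n+1}=K_0\wedge(Q_n)_+$. The base
point $Q_0\ra Q_1$ induces maps $Q_n\ra Q_{n+1}$, whose colimit $Q$ satisfies
$Q\simeq K_0\wedge Q_+$. Then $K\wedge Q_+\simeq Q\sqcup Q$, and by symmetry the
second summand contains a marked point. Projecting to $K$, we see that the point
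$K_1$ is marked. Exchange the roles of $K_0$ and $K_1$ and collapse again. This
shows that $S^0$ has a marked point.

Since $S^0\wedge Q_+=Q_+$, the class $\D$ now contains the inclusion
$\{0,1\}\ra\{0,1,2\}$ and its retraction with $2\mapsto1$. Inserting the
transposition of $0$ and $2$ between them gives a constant self-map of $S^0$.
Its telescope shows that $S^0\ra *$ lies in $\D$.

Consider the spaces $Y$ for which $Y\ra *$ lies in $\D$. All maps between them lie
in $\D$ by (T1), so they are closed under push-outs and chains by (T2). As they
include $*$ and $S^0$, they include all non-empty spaces.
\end{proof}

\section{$L_\phi$-homotopy pull-backs}

Fix a morphism $\phi:f\ra g$. Let $t$ be the map $*\ra S^0$, regarded as an object
of $\Arrows$.

\begin{definition}\label{def u}
The map $u_\phi$ is defined as follows.
\begin{enumerate}
\item[(a)] If $t$ is not $\phi$-local, $u_\phi$ is $\emptyset\ra *$.
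\item[(b)] If $t$ is $\phi$-local and $\pi_0R\phi$ is not bijective, $u_\phi$ is
$S^0\ra *$.
\item[(c)] Otherwise, with $y$ running through one point in each component of
$Rf$,
\[
u_\phi=\coprod_y\big(f_y\sqcup\Omega_yRf\longrightarrow
g_{\phi y}\sqcup\Omega_{\phi y}Rg\big).
\]
\end{enumerate}
\end{definition}

Two lemmas explain the first two cases.

\begin{lemma}\label{lem empty}
The object $t$ is $\phi$-local if and only if no fiber map of an
$L_\phi$-equivalence has empty source and non-empty target.
\end{lemma}

\begin{proof}
Let $N(h)$ be the set of components of $Rh$ over which the fiber of $h$ is empty.
Then $\map(h,t)$ is the set of subsets of $N(h)$, and morphisms act by taking
preimages. So for $\psi:h\ra h'$, the map $\map(\psi,t)$ is an equivalence if and
only if $\pi_0R\psi$ restricts to a bijection $N(h)\ra N(h')$. This proves ``only
if''.

If $t$ is not $\phi$-local, there are three possibilities. If $N(f)$ is not mapped
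into $N(g)$, then $\phi$ has a fiber map of the required kind. If two elements of
$N(f)$, containing points $y$ and $y'$, have the same image, take the fiber map of
$\phi^{y'}$ at $y$. If an element of $N(g)$ is missed, apply the previous case to
$\nabla\phi$.
\end{proof}

\begin{lemma}\label{lem components}
If $\pi_0R\phi$ is not bijective, then $\T(\C_\phi)$ contains all maps between
non-empty spaces.
\end{lemma}

\begin{proof}
Taking $\psi=\phi$ or $\psi=\nabla\phi$, we find $\psi:h\ra h'$ in $\W_\phi$ and
points $y,y'$ in different components of $Rh$ whose images lie in the same
component. After cobase change along $h\ra\id_{Rh}$ we may assume that $h$ is an
identity. The fiber map of $\psi^{y'}$ at $y$ is then
$*\ra h'_{\psi y}\sqcup\Path(\psi y',\psi y)$. Both summands are non-empty, so
Lemma~\ref{lem collapse} applies.
\end{proof}

The main case depends on the following proposition.

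\begin{proposition}\label{prop envelope}
Let $u$ be a map of spaces. Assume that $\pi_0R\phi$ is bijective and that all the
maps $\phi_y$ and $\Omega_yR\phi$ are $L_u$-equivalences. Then
$\W_\phi\subset\PP_u$.
\end{proposition}

\begin{proof}
Let $\LL(Z)$ be the $\infty$-category of functors from a space $Z$ to $u$-local
spaces, and $L:\Spaces/Z\ra\LL(Z)$ the fiberwise localization. For $r:Z\ra Z'$,
the restriction $r^*:\LL(Z')\ra\LL(Z)$ preserves colimits and commutes with $L$.
Its left adjoint $r_\sharp$ satisfies $r_\sharp L\simeq Lr_!$, where $r_!$ is
composition with $r$. Call $r$ \emph{neutral} if $r^*$ is an equivalence. Neutral
maps form a saturated class, since $\LL$ turns colimits into limits.

We claim that $r=R\phi$ is neutral. The objects $L(y)$, for $y:*\ra Rf$, generate
$\LL(Rf)$ under colimits. The unit $L(y)\ra r^*r_\sharp L(y)$ is given at $y'$ by
\[
L_u\Path(y,y')\longrightarrow L_u\Path(ry,ry').
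\]
Either both path spaces are empty or this map is $L_u\Omega_yr$. So the unit is an
equivalence on generators, and hence everywhere. Moreover $r^*$ detects
equivalences, because $\pi_0r$ is surjective. The claim follows.

Let $\V$ be the class of morphisms $\psi:h\ra h'$ such that $R\psi$ is neutral and
$D\psi$, as a map over $Rh'$, is inverted by $L$. For neutral $r=R\psi$, the second
condition says that $r_\sharp Lh\ra Lh'$ is an equivalence. This holds if and only
if its adjoint $Lh\ra r^*Lh'$ is an equivalence, that is, if and only if
$\psi\in\PP_u$. Thus $\phi\in\V\subset\PP_u$, and it remains to see that $\V$ is
saturated.

By the formula $r_\sharp L\simeq Lr_!$, a map over $Z$ which is inverted by $L$ is
still inverted over $Z'$, and the converse holds when $r$ is neutral. Given
$h\ra h'\ra h''$ with neutral range maps, we may therefore test all three
morphisms over $Rh''$. This gives two out of three. Given a diagram of morphisms
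$\psi_i:h_i\ra h_i'$ in $\V$, all the $D\psi_i$ are inverted by $L$ over
$\colim Rh'_i$. So is their colimit, because $L$ preserves colimits.
\end{proof}

We obtain a first statement that holds for all $\phi$.

\begin{theorem}\label{thm envelope}
For a saturated class of maps $\D$, we have $\W_\phi\subset\C(\D)$ if and only if
$u_\phi\in\D$. Consequently $\PP_{u_\phi}$ is the smallest distinguished class
which contains the $L_\phi$-equivalences and whose transition functions have
property {\rm(C)}.
\end{theorem}

\begin{proof}
Suppose $\W_\phi\subset\C(\D)$. In case (a) of Definition~\ref{def u},
Lemma~\ref{lem empty} gives a map in $\D$ which has $u_\phi$ as a retract. In case
(b) use Lemma~\ref{lem components}. In case (c), $u_\phi$ is the coproduct of the
fiber maps of the morphisms $\phi^y$ at $y$.

For the converse it suffices to show $\W_\phi\subset\PP_{u_\phi}$. In case (a) all
maps are $L_{u_\phi}$-equivalences. In case (b) all are, except those from the
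empty space to a non-empty one, and Lemma~\ref{lem empty} applies. In case (c) the
same lemma shows that each $\phi_y$ is $\id_\emptyset$ or has non-empty source. A
summand of $u_\phi$ with non-empty source is a retract of $u_\phi$. So the
hypotheses of Proposition~\ref{prop envelope} hold.

The last assertion follows from Theorem~\ref{thm classification} and
Corollary~\ref{cor saturated}.
\end{proof}

\begin{theorem}\label{thm main}
For every $\phi$ we have $\PP_\phi\subset\C_\phi\subset\PP_{u_\phi}$, and the
following are equivalent.
\begin{enumerate}
\item The $L_\phi$-homotopy pull-backs form the smallest distinguished class
containing the $L_\phi$-equivalences.
\item They form a distinguished class containing the $L_\phi$-equivalences.
\item All fibers of all $\phi$-local maps are $u_\phi$-local.
\end{enumerate}
When these conditions hold, $\PP_\phi=\PP_{u_\phi}$.
\end{theorem}

\begin{proof}
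A member of $\PP_\phi$ is an $L_\phi$-equivalence followed by a pull-back, so it
lies in $\C_\phi$ by \ref{pt recall}. The second inclusion is
Theorem~\ref{thm envelope}.

Clearly (1) implies (2). Under (2) we have $\PP_\phi=\C(\T(\PP_\phi))$, and
$\T(\PP_\phi)=\E_\phi$ by definition. This class is saturated, so
$u_\phi\in\E_\phi$ by Theorem~\ref{thm envelope}. By Lemma~\ref{lem E} this is (3).

Under (3) the class $\E_\phi$ contains all $L_{u_\phi}$-equivalences. Let
$\psi\in\PP_{u_\phi}$. Its comparison morphism is the identity on ranges and has
the same fiber maps as $\psi$. By Lemma~\ref{lem E} it lies in $\W_\phi$. Hence
$\PP_{u_\phi}\subset\PP_\phi$, and the three classes coincide.
\end{proof}

Among localizations that preserve ranges, the hypothesis of \cite{CPS} turns out
to be necessary.

\begin{corollary}
If $R\phi$ is an equivalence, then $\PP_\phi$ is distinguished if and only if
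$L_\phi\simeq L_{(u,\id_*)}$ for some map $u$.
\end{corollary}

\begin{proof}
By \ref{pt saturated}, $R\psi$ is an equivalence for all $\psi\in\W_\phi$, so
$\W_\phi\subset\PP_\phi$. If $\PP_\phi$ is distinguished, then
$(u_\phi,\id_*)\in\W_\phi$ by Theorem~\ref{thm main}. On the other hand
$\phi\in\PP_{u_\phi}$, so $\phi\in\W_{(u_\phi,\id_*)}$ by Lemma~\ref{lem E}. The two
localizations therefore agree. The converse is \cite[Theorem 8.3]{CPS}, which is
also the first example below.
\end{proof}

\begin{example}
Let $\phi=(u,\id_*)$. The fibers of $\phi$-local maps are $u$-local. If $u$ has
empty source and non-empty target, they are contractible. Otherwise
$u_\phi=u\sqcup\id_*$. In both cases condition (3) holds.

Next let $n\geq1$, $u:S^n\ra *$, $w:S^{n+1}\ra *$, and
$\phi=(u,\id_*)\sqcup(\id_\emptyset,w)$. A $\phi$-local map with non-empty domain
is local for both summands, so its fibers are $(n-1)$-types. Up to identities,
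$u_\phi$ is the union of $u$ and $\Omega S^{n+1}\ra *$. Thus (3) holds, although
$L_\phi$ changes ranges.

For $\phi=(\id_\emptyset,w)$ alone, a map is local when its range is an $n$-type.
Its fiber can be any space, so (3) fails.
\end{example}

\section{Fiberwise reflection}

In this section $\C$ is the smallest distinguished class containing $\W_\phi$ and
a set $\mathcal{A}$ of further morphisms, and $\D=\T(\C)$. The case
$\mathcal{A}=\emptyset$ gives $\C_\phi$. The case where $\phi$ is an identity
gives all distinguished classes generated by a set. By
Theorem~\ref{thm classification}, $\D$ is the smallest transition class containing
the fiber maps of the members of $\W_\phi$ and $\mathcal{A}$.

We want a terminal object in $X/\D$. The usual construction of localizations is
not available, as $\D$ need not be closed under cobase change. We use instead a
cardinality argument in the style of Bousfield and Smith (see \cite{Hir}), phrased
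with elementary submodels.

\begin{lemma}\label{lem small}
Assume that $\pi_0R\phi$ is bijective. For every space $X$ there is a cardinal
$\mu$ such that every object of $X/\D$ is a colimit of objects $X\ra Y'$ with $Y'$
having at most $\mu$ simplices.
\end{lemma}

\begin{proof}
In this proof maps and diagrams are strict. Choose a set $J$ of monomorphisms in
$\W_\phi$ whose small object argument constructs $L_\phi$
\cite[Sections 4.2, 4.3]{Hir}. Choose a set of models for the fiber maps of the
members of $\mathcal{A}$. Let $\mu$ be an infinite cardinal bounding the number of
simplices in $X$, in the members of $J$, and in these models.

\emph{Step 1: derivations.} The class $\D$ is obtained from
\begin{enumerate}
\item[(i)] the weak equivalences,
\item[(ii)] the chosen models,
\item[(iii)] the maps of strict fibers, over a vertex, of $L_\phi$-equivalences
between Kan fibrations,
\end{enumerate}
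by the following rules:
\begin{enumerate}
\item[(R1)] from $a$ and $b$ deduce $ba$;
\item[(R2)] from $b$ and $ba$ deduce $a$;
\item[(R3)] from $ba$ and a weak equivalence $a$ deduce $b$;
\item[(R4)] from all the maps of a diagram $F:I\ra\Spaces$, where $I$ has
contractible nerve, deduce $F(i)\ra\hocolim_IF$ (the Bousfield--Kan model).
\end{enumerate}
Indeed transition classes are closed under these rules. Conversely the class they
generate is homotopy invariant, and is a transition class by
Proposition~\ref{prop contractible}. So every map in $\D$ has a
\emph{derivation}, a well-founded tree of such deductions. At a leaf of type (iii)
we record the $L_\phi$-equivalence $\psi:h\ra h'$, the vertex, the relative
$J$-cell complexes $h\ra L_\phi h$ and $h'\ra L_\phi h'$, and the weak equivalence
$L_\phi\psi$.

\emph{Step 2: submodels.} Fix a map $X\ra Y$ in $\D$ and a derivation of it. Choose
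a regular cardinal $\theta$ so large that the derivation and $\mu$ belong to
$H(\theta)$, the set of sets of hereditary cardinality less than $\theta$. Let $M$
be an elementary submodel of $H(\theta)$ of cardinality $\mu$ which contains the
derivation and all ordinals $\leq\mu$. For a simplicial set $K\in M$, the simplices
lying in $M$ form a simplicial subset $K^M$. For data belonging to $M$,
elementarity gives the following facts.
\begin{itemize}
\item $K^M=K$ if $K$ has at most $\mu$ simplices, and $\pi_0K^M\ra\pi_0K$ is always
injective.
\item The operation $(-)^M$ preserves Kan fibrations and strict fibers. It commutes
with $\mathrm{Ex}^\infty$ and preserves simplicial homotopy equivalences, so it
preserves weak equivalences.
\item In (R4), the category $I\cap M$ has contractible nerve, and
$(\hocolim_IF)^M=\hocolim_{I\cap M}F^M$.
\item A relative $J$-cell complex is taken to the relative $J$-cell complex formed
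by those cells that belong to $M$. Hence at a leaf of type (iii), $\psi^M$ is again
an $L_\phi$-equivalence.
\end{itemize}

\emph{Step 3: induction.} Call $K\in M$ \emph{tame} if $K^M\ra K$ lies in $\D$. We
claim that, for every map $a:K\ra K'$ at a node of the derivation belonging to
$M$,
\[
a^M\in\D,\qquad\text{and $K$ is tame if and only if $K'$ is tame.}
\]
Once $a^M\in\D$ is known, tameness of $K'$ implies that of $K$ by (T1). The claim
is clear at leaves of types (i) and (ii). It passes through (R1), (R2), and (R3),
where it is known for two sides of a commutative triangle.

Consider (R4), with $a:F(i)\ra\hocolim_IF$. By induction the diagram $F^M$ on
$I\cap M$ lies in $\D$, so $a^M\in\D$. Suppose that $F(i)$ is tame. Since $I\cap M$
is connected, $F(j)$ is tame for all $j\in I\cap M$, again by induction. The maps
$F(j)^M\ra F(j)\ra\hocolim_IF$ then lie in $\D$. By
Proposition~\ref{prop contractible}(c), $\hocolim_IF$ is tame.

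Consider finally a leaf of type (iii), with $a=\psi_z$ for $\psi:h\ra h'$. Then
$a^M$ is a fiber map of $\psi^M$, so it lies in $\D$. Suppose that $K=h_z$ is
tame. Form the push-out
\[
\xymatrix{
h^M\ar[r]^-{\psi^M}\ar[d] & (h')^M\ar[d]\\
h\ar[r] & k
}
\]
which is a homotopy push-out because $h^M\ra h$ is a monomorphism. The morphism
$h\ra k$ lies in $\W_\phi$, and hence so does $k\ra h'$. By \ref{pt saturated} and
our hypothesis, all members of $\W_\phi$ are bijective on the components of the
ranges. So all four morphisms of the square are injective on these components.
Restricting each corner to the component of $z$ therefore gives another push-out.
In it, the two morphisms leaving the upper left corner lie in $\C$, as their fiber
maps are $a^M$ and $K^M\ra K$. By Definition~\ref{def dist}(4), the map from
$(K')^M$ to the homotopy fiber $k_z$ lies in $\D$. So does $k_z\ra K'$, being a
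fiber map of $k\ra h'$. Thus $K'$ is tame, and the claim is proved.

\emph{Step 4: conclusion.} Apply the claim to the root. Since $X^M=X$, both
$X\ra Y^M$ and $Y^M\ra Y$ lie in $\D$. As $M$ varies, the $Y^M$ form a directed
family with union $Y$, and the inclusions between them lie in $\D$ by (T1). By
Corollary~\ref{cor cocomplete}, $Y$ is their colimit in $X/\D$.
\end{proof}

A map $f$ is classified by a functor $Rf\ra\Spaces$ that takes all morphisms to
equivalences, and hence lands in $\D$. So a functor $\Lambda:\D\ra\D$ with a
natural transformation $\eta:\id\ra\Lambda$ can be applied fiberwise. This gives a
morphism $\eta_f:f\ra\Lambda f$ in $\C$ which is the identity on ranges.

\begin{theorem}\label{thm reflection}
Let $\phi$ be arbitrary. There are a functor $\Lambda:\D\ra\D$ and a natural
transformation $\eta:\id\ra\Lambda$, with $\eta_X$ terminal in $X/\D$, such that a
morphism $\psi:f\ra g$ lies in $\C$ if and only if there is a commutative square
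\[
\xymatrix{
f\ar[r]^{\psi}\ar[d]_{\eta_f} & g\ar[d]^{\eta_g}\\
\Lambda f\ar[r]^{\psi'} & \Lambda g
}
\]
in which $\psi'$ is a homotopy pull-back.
\end{theorem}

\begin{proof}
We first find a terminal object in $X/\D$. If $\pi_0R\phi$ is not bijective, use
Lemma~\ref{lem components}. Either $X\ra *$ lies in $\D$ and is terminal, or $X$ is
empty and $\id_X$ is the only object.

Otherwise choose $\mu$ as in Lemma~\ref{lem small}. The objects with at most $\mu$
simplices span an essentially small full subcategory of $X/\D$. By the lemma,
every object maps to the colimit of this subcategory. Now a locally small
cocomplete $\infty$-category with a weakly terminal object has a terminal object,
by the dual of \cite[Proposition 2.3.2]{NRS}.

Let $\eta_X:X\ra T$ be terminal. Then $\id_T$ is terminal in $T/\D$. For
$Y\ra Y'$ in $\D$, the fiber of $\map_\D(Y',T)\ra\map_\D(Y,T)$ over a given map
$Y\ra T$ is $\map_{T/\D}(T\sqcup_YY',T)$, by (T2). This space is contractible. So
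$T$ is local, in $\D$, with respect to every morphism of $\D$. The objects with
this property therefore form a reflective subcategory with unit $\eta$. The
reflector $\Lambda$ takes every morphism of $\D$ to an equivalence.

If $\psi\in\C$, its fiber maps form a natural transformation between functors
$Rf\ra\D$. Applying $\Lambda$ gives $\psi'$, whose fiber maps are equivalences.
Conversely, given the square, both $\eta_g\psi=\psi'\eta_f$ and $\eta_g$ lie in
$\C$. So does $\psi$, by Definition~\ref{def dist}(3).
\end{proof}

For $\C=\PP_u$ the terminal object of $X/\D$ is $X\ra L_uX$. In that case the
theorem reduces to the description of $\PP_u$ in \cite[Proposition 8.2]{CPS}.

\section{Two exotic classes}

We first compute $\C_\phi$ in a case where the criterion of Theorem~\ref{thm main}
fails.

\begin{point}
Let $\pi$ be a group. The $\pi$-modules without non-zero invariant elements are
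closed under products and submodules. Their inclusion in all $\pi$-modules thus
has a left adjoint $A\mapsto\overline A$, which takes $A$ to its largest quotient
of this kind. Let $\HH$ be the class of maps that induce an equivalence of
fundamental groupoids, and an isomorphism on $\overline{\pi_2}$ at every base
point.
\end{point}

\begin{theorem}\label{thm exampleC}
Let $\phi=(*\ra S^3,\id_{S^3})$ be the morphism from $*\ra S^3$ to $\id_{S^3}$.
Then $\C_\phi=\C(\HH)$. The class $\HH$ has property {\rm(B)} but not {\rm(C)}.
In particular $\C_\phi$ is not of the form $\PP_u$, and both inclusions in
Theorem~\ref{thm main} are strict.
\end{theorem}

\begin{proof}
Clearly $\HH$ satisfies two out of three. Let $F$ be a push-out diagram or a chain
in $\HH$. Arguing one component at a time, assume that its terms are connected. By
van Kampen's theorem the terms and the colimit have the same fundamental group,
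and the universal covers again form a colimit diagram. The Hurewicz theorem, with
the Mayer--Vietoris sequence in the case of a push-out, gives
$\pi_2\colim F=\colim\pi_2F$. Since $A\mapsto\overline A$ is a left adjoint, the
maps $F(i)\ra\colim F$ lie in $\HH$. Thus $\HH$ is a transition class.

Put $\D=\T(\C_\phi)$. We show $\D\subset\HH$. By \ref{pt saturated}, a member of
$\W_\phi$ is a map $E\ra E'$ over some space $Z$ which is an isomorphism on
$\pi_0$, $\pi_1$, and $\pi_2$. A fiber map $K\ra K'$ is a base change of $E\ra E'$,
so its fibers are simply connected. It is therefore an isomorphism on $\pi_0$ and
$\pi_1$ and onto on $\pi_2$. The kernel on $\pi_2$ dies in $\pi_2E$, so it lies in
the image of $\pi_3Z$, on which $\pi_1K$ acts trivially. Hence $K\ra K'$ lies in
$\HH$, and $\D\subset\HH$ follows.

Call a space \emph{reduced} if it is a $2$-type and $\pi_2$ has no non-zero
invariants at any base point. We claim that every space $X$ has a map $X\ra X'$ in
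$\D$ with $X'$ reduced. The morphism $(*\ra S^3,\id_*)$ is a cobase change of
$\phi$. So $\E_\phi$, and hence $\D$, contains the map from any space to its second
Postnikov section.

Now let $X$ be a $2$-type and $\alpha\in\pi_2(X,x)$ an invariant element. The map
$(\alpha,\id):S^2\vee X\ra X$ extends to $S^2\times X$. Indeed, on the component
of $x$ the only obstructions are the Whitehead products of $\alpha$ with elements
of $\pi_1$, and these vanish. On the other components use the projection.
Clutching gives a fibration $E\ra S^3$ with fiber $X$ whose boundary map sends a
generator of $\pi_3S^3$ to $\alpha$. The morphism from $E\ra S^3$ to
$E\vee S^3\ra S^3$, with the wedge formed at $x$, is a cobase change of $\phi$.
Its target has a section, so its fiber map kills $\alpha$. This fiber map lies in
$\D$ and is onto on $\pi_2$.

Alternate these two operations transfinitely, taking colimits at limit ordinals.
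The groups $\pi_2$ keep being replaced by proper quotients, so the process stops,
and it stops at a reduced space. This proves the claim.

Let $a:X\ra Y$ lie in $\HH$. Let $Q$ be the push-out of $X'\la X\ra Y'$. The maps
$X'\ra Q'\la Y'$ lie in $\HH$ and connect reduced spaces, so they are
equivalences. Therefore $X\ra Y'$ is equivalent to $X\ra X'$ and lies in $\D$. By
(T1), $a\in\D$. Thus $\D=\HH$.

Finally $S^2\ra *$ lies in $\HH$. Its cobase change along the double covering
$S^2\ra\mathbf{R}P^2$ is $\mathbf{R}P^2\ra\mathbf{R}P^3$. This map is not in $\HH$,
since $\pi_2\mathbf{R}P^2$ is $\mathbf{Z}$ with the sign action and
$\pi_2\mathbf{R}P^3=0$. So (C) fails and $\C_\phi\neq\PP_u$ for all $u$. By
Theorem~\ref{thm main}, also $\C_\phi\neq\PP_\phi$.
\end{proof}

Here $\Lambda X$ is the reduced space $X'$. We have $\Lambda S^2\simeq *$, while
$S^2\ra\mathbf{R}P^2\ra\Lambda\mathbf{R}P^2$ is essential. So $(\Lambda,\eta)$ does
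not extend to a coaugmented functor on all spaces.

Our second class violates two out of three. It draws its rigidity from amalgams of
finite groups, a device used by Prze\'zdziecki \cite{Prz} to encode graphs by
groups.

\begin{point}
Let $G=\Sigma_4$ and let $H=\Sigma_3$ be the stabilizer of a point. For a set $S$,
let $\Gamma_S$ be the free product of copies $G_s$ of $G$, for $s\in S$,
amalgamated along $H$. Thus $\Gamma_\emptyset=H$. A function $\sigma:S\ra T$
induces $\Gamma_\sigma:\Gamma_S\ra\Gamma_T$, and this defines a colimit preserving
functor from sets to groups under $H$.

The group $\Gamma_T$ acts on its Bass--Serre tree \cite{Serre}. A fundamental
domain is a star whose center and edges have stabilizer $H$ and whose leaves have
stabilizers $G_t$. Every finite subgroup fixes a vertex, so it is conjugate into
$H$ or some $G_t$. In particular each $\Gamma_\sigma$ is injective on finite
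subgroups.
\end{point}

\begin{lemma}\label{lem amalgam}
Let $\rho:\Gamma_S\ra\Gamma_T$ be injective on finite subgroups. Then $\rho$ is
conjugate to a homomorphism which is the identity on $H$. If $\rho$ is the identity
on $H$, then $\rho=\Gamma_\sigma$ for a unique $\sigma$.
\end{lemma}

\begin{proof}
All subgroups of order $6$ in $G$ are conjugate to $H$, and all automorphisms of
$H$ are inner. This gives the first claim.

The group $H$ fixes only one element of $G/H$. So the subtree fixed by $H$ is
exactly the star. If $\rho$ is the identity on $H$, the finite group $\rho(G_s)$
contains $H$ and therefore fixes a vertex of the star. By its order it equals
$G_t$, for a unique $t$. The resulting automorphism of $G$ fixes $H$ pointwise. It
is the identity, since all automorphisms of $G$ are inner and $H$ has trivial
centralizer in $G$.
\end{proof}

\begin{theorem}\label{thm exampleB}
Let $\mathcal{K}$ be the class of connected spaces whose fundamental group is
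isomorphic to some $\Gamma_S$. Let $\D$ consist of all equivalences and of the maps
between spaces in $\mathcal{K}$ that are injective on the finite subgroups of
$\pi_1$. Then $\C(\D)$ is distinguished, and $\D$ does not satisfy two out of
three.
\end{theorem}

\begin{proof}
The source of a map in $\D$ lies in $\mathcal{K}$ if and only if its target does,
and (T1) follows. For (T2), we may assume that the terms of the diagram $F$ lie in
$\mathcal{K}$, as otherwise all its maps are equivalences.

Base the diagram at a point of its initial term $F(0)$ and choose isomorphisms
$\pi_1F(i)\cong\Gamma_{S_i}$. By Lemma~\ref{lem amalgam} we can change them by
inner automorphisms so that all the homomorphisms from $\Gamma_{S_0}$ are the
identity on $H$. Then so are all the homomorphisms of the diagram. By the lemma
again, $\pi_1F$ is induced by a diagram of sets $S_i$. Hence
$\pi_1\colim F=\Gamma_S$ with $S=\colim S_i$, and the maps $F(i)\ra\colim F$ lie in
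$\D$. Each of the subgroups $H$ and $G_s$ of $\Gamma_S$ is the isomorphic image of
a subgroup of some $\Gamma_{S_i}$. So a homomorphism defined on $\Gamma_S$ is
injective on finite subgroups if and only if all its restrictions to the
$\Gamma_{S_i}$ are. This is (T2), and $\C(\D)$ is distinguished by
Theorem~\ref{thm classification}.

Dividing by the Klein four-group gives a retraction $G\ra H$. In
\[
B\Sigma_3\longrightarrow B\Sigma_4\longrightarrow B\Sigma_3
\]
the first map and the composite lie in $\D$, but the second map does not.
\end{proof}

The same two maps, regarded as morphisms over a point, also refute the extended
two out of three condition proposed in \cite[Section 9]{CPS}.

\section{Concluding remark}

Theorem~\ref{thm classification} applies to all distinguished classes, and
Theorems~\ref{thm envelope} and~\ref{thm main} are explicit for all $\phi$.
Theorem~\ref{thm reflection} characterizes $\Lambda$ by a universal property and
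proves that it exists, but gives no formula for it. Its proof also uses the way in
which $\C$ is generated. An arbitrary distinguished class is a directed union of
classes to which the theorem applies, which leaves the following open.

\begin{question}
Is there a distinguished class $\C$ and a space $X$ such that $X/\T(\C)$ has no
terminal object?
\end{question}

Property (C) can fail for the classes $\C_\phi$. Our counterexample to (B),
however, was not constructed from a localization.

\begin{question}
Does $\T(\C_\phi)$ satisfy two out of three for every $\phi$?
\end{question}

\end{document}
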